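\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\K}{\mathbb K}
\newcommand{\iso}{\cong}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bm}{\mathbf m}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title[One-relator Jordan algebras]{One-relator Jordan algebras and the word problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

This paper shows that a Jordan algebra with a single defining relation can have an unsolvable word problem. For groups with one relation, the word problem was solved by Magnus \cite{magnus}; for Lie algebras, by Shirshov \cite{shirshov62}; and for right-symmetric algebras, in \cite{kmu}. The question makes sense in each of the classical varieties of algebras (see \cite{bokut-kukin,dniester} for this circle of problems). In the Jordan case, unsolvability is known if one allows finitely many relations \cite{umirbaev}, but to our knowledge the case of one relation has remained open.

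We work over any field of characteristic different from $2$. Starting with a finitely presented associative algebra $A$, we will write down a Jordan algebra $J$ with two generators and one relation. The main result says that $J$ contains $A$, equipped with its symmetrized product (Theorem \ref{th:main}). Unsolvability of the word problem follows by taking $A$ to be a suitable monoid algebra (Theorem \ref{th:word}). If the field is finitely generated, we also get a statement of the type of Higman's embedding theorem \cite{higman}: for one particular $J$, the finitely generated subalgebras are exactly the finitely generated Jordan algebras which are special and recursively presented (Theorem \ref{th:universal}).

By theorems of Shirshov \cite{shirshov56} and Cohn \cite{cohn54}, a Jordan relation in two variables is the same as an associative one which is unchanged when read backwards. Our task is therefore to compress many relations into one, while respecting that symmetry. The relation we use makes a certain operator injective, and also imposes an equation on the kernel of another operator. Injectivity then splits that equation into as many separate ones as we need. Symmetry is a serious constraint here, since it pairs each condition on a kernel with one on a cokernel, and the two have to be compatible.

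Several ingredients have a history. The use of one-sided inverses to produce infinitely many independent subspaces goes back to Jacobson \cite{jacobson50}. The fact that a few relations can force much more structure than is visible appears in \cite{aar} for matrix rings, and in Gray's construction of a one-relator inverse monoid with unsolvable word problem \cite{gray}. Exchanging $1-gq$ with $1-qg$ is a standard device in the theory of free algebras \cite{cohn06}. Finally, our reduction to two generators is a variant of those in \cite{malcev,shirshov56}.

\section{Jordan algebras with two generators\label{sec:background}}

In this section, we translate the problem into one about associative algebras with involution, and record some linear algebra for later use.

\subsection*{Notation}
Fix a field $\K$ with $\mathrm{char}(\K) \neq 2$. Associative algebras are unital unless stated otherwise, and modules are left modules, but embeddings are not required to preserve units. Jordan algebras are not assumed to be unital. Given an associative algebra $A$, we write $A^{(+)}$ for the same vector space with the Jordan product $\frac12(ff'+f'f)$. A Jordan algebra is {\em special} if it embeds into some $A^{(+)}$. An involution is a $\K$-linear anti-automorphism $f \mapsto f^*$ whose square is the identity. Its fixed points form a Jordan subalgebra $H(A) \subset A^{(+)}$.

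\subsection*{Reversible polynomials}
A free associative algebra has an involution which fixes the generators, hence reverses each word. The fixed points are called {\em reversible} polynomials. We need two classical results, from \cite{shirshov56} and \cite{cohn54} respectively (both can also be found in \cite[Chapter I]{jacobson68}):
\begin{align}
\label{eq:shirshov}
&\parbox{32em}{The free Jordan algebra on two generators $u,v$ maps isomorphically to the Jordan subalgebra of $\K\langle u,v \rangle^{(+)}$ generated by $u,v$.} \\[.5em]
\label{eq:cohn}
&\parbox{32em}{In a free associative algebra with at most three generators, the Jordan subalgebra generated by them consists of all reversible polynomials without constant term.}
\end{align}
Let $\bar\rho \in \K\langle u,v \rangle$ be reversible and without constant term. In view of \eqref{eq:shirshov} and \eqref{eq:cohn}, it is an element of the free Jordan algebra, hence defines a Jordan algebra $J(\bar\rho)$ with two generators and one relation. It also defines an associative algebra with involution, $\bar{R} = \K\langle u,v \rangle/(\bar\rho)$. Write $\bar{R}_+ \subset \bar{R}$ for the ideal generated by $u,v$. The next observation is due to Cohn \cite{cohn54}.

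\begin{lemma} \label{th:cohn}
The natural map $J(\bar\rho) \rightarrow H(\bar{R}_+)$ is an isomorphism.
\end{lemma}

\proof If a polynomial $f$ without constant term represents an element of $H(\bar{R}_+)$, then so does $\frac12(f+f^*)$. This gives surjectivity. Next, let $f$ be a reversible polynomial in the associative ideal $(\bar\rho)$. After averaging, it is a linear combination of expressions $w_1 \bar\rho w_2 + w_2^* \bar\rho w_1^*$, where $w_1,w_2$ are possibly empty words. By \eqref{eq:cohn}, $w_1 z w_2 + w_2^* z w_1^*$ is a Jordan polynomial in three variables $u,v,z$, which we may take to be homogeneous of degree one in $z$. Substituting $z = \bar\rho$ shows that $f$ lies in the Jordan ideal generated by $\bar\rho$. \qed

\subsection*{Prescribing operators}
Let $V$ be a vector space. We will repeatedly use the following fact:
\begin{equation} \label{eq:sandwich}
\parbox{32em}{Take $S,T \in End(V)$, with $S$ surjective. An operator can be written as $SXT$, for some $X \in End(V)$, if and only if it vanishes on $\ker(T)$.}
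\end{equation}
Indeed, such an operator factors through $T(V)$. One extends the resulting map to $V$, and composes it with a right inverse of $S$.

\begin{lemma} \label{th:commutator}
If $V$ has countably infinite dimension, there is a $Z_1 \in End(V)$ such that every operator is of the form $[Z,Z_1] = ZZ_1 - Z_1Z$.
\end{lemma}

\proof Choose a basis $\bv_0,\bv_1,\dots$, and set $Z_1\bv_i = \bv_{i+1}$. Given $T \in End(V)$, define $Z$ recursively by $Z\bv_0 = 0$ and $Z\bv_{i+1} = Z_1Z\bv_i + T\bv_i$. \qed

\begin{lemma} \label{th:two}
Given $Z_1,Z_2,\ldots \in End(V)$, there are a vector space $V'$ and operators $u,v$ on $V \oplus V'$, such that $uv^iu = Z_i \oplus 0$ for all $i \geq 1$.
\end{lemma}

\proof Take $\bigoplus_{i \geq 0} V$, and identify $V$ with the summand $i = 0$. Let $v$ be the shift which raises $i$ by one, and set $u(\bv_0,\bv_1,\dots) = (\bv_0 + \sum_{i \geq 1} Z_i\bv_i,0,0,\dots)$. This is a projection onto $V$, and $V' = \ker(u)$ has the desired property. \qed

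\section{A symmetric relation\label{sec:relation}}

This section contains the definition of our relation, initially with eight generators. We also compute its effect on two subspaces of an arbitrary module, which is essentially all that we will need to know about it.

\subsection*{The generators}
Fix a nonzero finitely presented associative algebra
\begin{equation}
A = \K\langle \alpha_1,\dots,\alpha_n \rangle/(f_1,\dots,f_N).
\end{equation}
Let $F$ be the free associative algebra with generators $y,b_0,b_0^*,c,d,g_0,q_0,t$. Equip it with the involution which fixes $c,d,g_0,q_0,t$, exchanges $b_0$ and $b_0^*$, and satisfies
\begin{equation}
y^* = 1-y.
\end{equation}
Modules over $F$ are not required to be compatible with the involution in any way. For instance, $b_0$ and $b_0^*$ can act by unrelated operators. Set
\begin{equation} \label{eq:first}
\begin{aligned}
& \eta = yy^* = y^*y, && g = 1 + \eta g_0 \eta, && q = \eta q_0 \eta, \\
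& x = gq, && p = 1-x^{n+1}, && \zeta = \eta\,(p^*)^2.
\end{aligned}
\end{equation}
The elements in the first line are fixed by the involution. Hence $x^* = qg$ and $\zeta^* = p^2\eta$, and we have
\begin{equation} \label{eq:intertwine}
pg = gp^*, \qquad qp = p^*q, \qquad g,\,p,\,p^* \in 1 + \eta F \eta.
\end{equation}
Next, define
\begin{equation} \label{eq:second}
a = 1 - \zeta^* c\, \zeta, \qquad b = 1 + \zeta^* b_0\, \zeta, \qquad \sigma = b^* a b.
\end{equation}
All three lie in $1 + \zeta^* F \zeta$. Moreover, $a^* = a$ and $\sigma^* = \sigma$.

\subsection*{Two auxiliary operators}
Write $p^2 = 1 + \eta f \eta$ for some $f \in F$. Then $\zeta^* = \eta(1+f\eta^2)$, which means that
\begin{equation} \label{eq:kappa}
\zeta^* = y\kappa, \quad \text{where } \kappa = y^*(1+f\eta^2) \in 1 + Fy.
\end{equation}
Similarly, since $x \in \eta F \subset yF$, we can write $x^{n+1} = y\mu$. Introduce
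\begin{equation} \label{eq:cd}
C = \kappa c\, \zeta - \mu, \qquad D = 1 - yd.
\end{equation}
These will be used to go back and forth between the kernel of $y$ and those of powers of $p$. The purpose of the formula for $C$ is to have the identity
\begin{equation} \label{eq:yc}
yC = \zeta^* c\, \zeta - x^{n+1} = p - a.
\end{equation}

\subsection*{The relation}
The presentation of $A$ enters through
\begin{equation} \label{eq:tau}
\begin{aligned}
& Y = pDC, \\
& \tau_0 = Y^2 - Y, \\
& \tau_j = f_j(Yx,Yx^2,\dots,Yx^n)\,Y \quad \text{for $1 \leq j \leq N$.}
\end{aligned}
\end{equation}
We assemble the $\tau_j$ into a single element
\begin{equation} \label{eq:r}
r = b^{N+1}a + \sum_{j=0}^N b^j (1-a)\tau_j\, p.
\end{equation}
By \eqref{eq:second}, this lies in $1 + \zeta^*F$. Together with \eqref{eq:intertwine}, that implies
\begin{equation} \label{eq:h0}
h_0 \stackrel{\mathrm{def}}{=} (1-r)\,g\,(1-(p^*)^2) \in \zeta^* F \eta, \qquad h_0^* \in \eta F \zeta.
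\end{equation}
Finally, set
\begin{align}
\label{eq:h}
& h = (1-g) + h_0 + h_0^* + p^2\, y\, d\, y^* (p^*)^2 + \zeta^* t\, \zeta, \\
\label{eq:rho}
& \rho = 1 - \sigma h \sigma.
\end{align}
One has $h^* = h$ and $\rho^* = \rho$, so that $R = F/(\rho)$ inherits an involution. Note that $t$ appears nowhere except in the last term of \eqref{eq:h}. Note also that each of the five terms there lies in $yF$, by \eqref{eq:intertwine}, \eqref{eq:kappa} and \eqref{eq:h0}. We may therefore write
\begin{equation} \label{eq:h1}
h = yh_1.
\end{equation}

\subsection*{Evaluation on kernels}
For an $F$-module $V$, consider the subspaces
\begin{equation} \label{eq:kernels}
K = \ker(y), \qquad L = \ker(p^2), \qquad L' = \ker((p^*)^2), \qquad W = pL \subset \ker(p).
\end{equation}

\begin{lemma} \label{th:evaluate}
We have $gL' = L$. The element $\sigma$ acts as the identity on $K$ and on $L'$, and
\begin{equation} \label{eq:evaluate}
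(1-h)\bv = \begin{cases} p^2 D\bv & \bv \in K, \\ rg\bv & \bv \in L'. \end{cases}
\end{equation}
\end{lemma}

\proof By \eqref{eq:intertwine}, $gL' \subset L$ and $qL \subset L'$. The operator $x = gq$ preserves $L$. It is invertible there, because it is annihilated by a polynomial with constant term $1$. Hence $gL' = L$.

Suppose that $\bv \in K$. Then $y^*\bv = \bv$ and $\eta\bv = 0$. By \eqref{eq:intertwine}, each of $g,p,p^*$ fixes $\bv$. It follows that $\zeta\bv = 0$, and hence that $\sigma\bv = \bv$. In view of \eqref{eq:h0}, only the fourth term of \eqref{eq:h} contributes to $h\bv$, and we get $(1-h)\bv = \bv - p^2yd\bv = p^2D\bv$.

Now suppose that $\bv \in L'$. Again $\zeta\bv = 0$ and $\sigma\bv = \bv$. This time, the last three terms of \eqref{eq:h} kill $\bv$. The first two give $h\bv = (1-g)\bv + (1-r)g\bv = \bv - rg\bv$. \qed

\begin{remark}
We are really interested in an equation on $L$, but it has been transported to $L'$ by means of $g$. This serves two purposes. First, it allows $a$ to be the identity on the subspace where $\rho$ is evaluated, even though $a$ is going to vanish on $L$. Secondly, $rg$ differs from the symmetric element $g$ by something in $\zeta^*F$. The image of that difference under the involution kills $L'$, which is why we could add $h_0^*$ to $h$ without affecting \eqref{eq:evaluate}.
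\end{remark}

\section{Modules\label{sec:modules}}

We now compare modules over $R$ and over $A$. Each $R$-module turns out to contain a distinguished subspace which is an $A$-module. Conversely, we will show that there are enough $R$-modules for this construction to see all of $A$.

\subsection*{First consequences of the relation}
In $R$, the element $\sigma$ has both a left and a right inverse. It is therefore invertible, and
\begin{equation} \label{eq:invertible}
h = \sigma^{-2}.
\end{equation}
Let $V$ be an $R$-module. By \eqref{eq:invertible}, any vector fixed by $\sigma$ is also fixed by $h$. Lemma \ref{th:evaluate} then says that
\begin{equation} \label{eq:consequences}
DK \subset L, \qquad rL = 0.
\end{equation}
The other use of invertibility is that $ab$ acts injectively, since $\sigma = b^*(ab)$.

\begin{lemma} \label{th:separate}
Suppose that $\bw_0,\dots,\bw_N \in \ker(a)$ and $\bw_{N+1} \in V$ satisfy $\sum_{j=0}^{N+1} b^j\bw_j = 0$. Then all $\bw_j$ vanish.
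\end{lemma}

\proof Write the equation as $\bw_0 + b\bv = 0$, where $\bv = \sum_{j \geq 1} b^{j-1}\bw_j$. Applying $a$ yields $ab\bv = 0$. Hence $\bv = 0$, and then $\bw_0 = 0$. The equation $\bv = 0$ has the same form as the original one, with one term less, so we can repeat the argument until only $\bw_{N+1}$ is left. \qed

\subsection*{Recovering the relations of $A$}
The equation $rL = 0$ will be used in two stages. On the subspace $\ker(p) \subset L$, the $\tau_j$ drop out of it. What remains ensures that they preserve $W$. Once that is known, Lemma \ref{th:separate} applies to the full equation.

\begin{lemma} \label{th:relations}
For any $R$-module $V$, we have $CW \subset K$ and $pDK \subset W$. The operators $x$ and $Y$ preserve $W$, and $\tau_0,\dots,\tau_N$ vanish on it.
\end{lemma}

\proof If $\bw \in W$, then $p\bw = 0$, so \eqref{eq:r} and \eqref{eq:consequences} give $0 = r\bw = b^{N+1}a\bw$. Since $b$ is injective,
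\begin{equation} \label{eq:aw}
W \subset \ker(a).
\end{equation}
From \eqref{eq:yc} we now get $yC\bw = 0$, which is the first assertion. The second one follows from \eqref{eq:consequences}. Together, they show that $Y = pDC$ preserves $W$. The same holds for $x$, which commutes with $p$, and therefore for each $\tau_j$.

Take any $\bv \in L$, and set $\bw_j = \tau_j\, p\bv$. These vectors lie in $W$, hence in $\ker(a)$ by \eqref{eq:aw}. The equation $r\bv = 0$ therefore reads
\begin{equation}
\bw_0 + b\bw_1 + \cdots + b^N\bw_N + b^{N+1}(a\bv) = 0.
\end{equation}
By Lemma \ref{th:separate}, all $\bw_j$ vanish. Since $p\bv$ is an arbitrary element of $W$, this completes the proof. \qed

In view of \eqref{eq:tau}, this means that $Y$ restricts to a projection on $W$, and that its image
\begin{equation} \label{eq:phi}
\Phi(V) = YW
\end{equation}
is an $A$-module, with $\alpha_i$ acting by $Yx^i$.

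\subsection*{Constructing modules}
To obtain an $R$-module, we will prescribe the first seven generators, and then solve $\rho = 0$ for $t$. In general, that meets obstructions on both the kernel of $\zeta$ and the cokernel of $\zeta^*$. We avoid the second kind by making $\zeta^*$ surjective.

\begin{lemma} \label{th:realize}
Every $A$-module $M$ of countably infinite dimension is isomorphic to $\Phi(V)$, for some $R$-module $V$ of countably infinite dimension.
\end{lemma}

\proof Let $\xi$ be an indeterminate, and $\pi = 1-\xi^{n+1}$. Consider the $\K[\xi]$-module
\begin{equation}
P = \big(\K[\xi,\pi^{-1}]/\K[\xi]\big) \otimes_\K M.
\end{equation}
Multiplication by $\pi$ is surjective on $P$. After identifying $M$ with $\pi^{-1} \otimes M$, one has
\begin{equation} \label{eq:ker-pi}
\pi \ker(\pi^2) = \ker(\pi) = M \oplus \xi M \oplus \cdots \oplus \xi^n M.
\end{equation}
Take a second copy $P'$ of $P$, and two more vector spaces $K,Q$ of countably infinite dimension. Set
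\begin{equation} \label{eq:v}
V = K \oplus P \oplus P' \oplus Q.
\end{equation}

We begin with $y$. Choose another decomposition $V = \bigoplus_{i \geq 0} K_i$ into infinite-dimensional subspaces, with $K_0 = K$. Let $y$ kill $K_0$ and map each $K_{i+1}$ isomorphically to $K_i$. This operator is surjective, with kernel $K$. It is also locally nilpotent, so $y^* = 1-y$ is bijective. Hence $\eta$ is again surjective with kernel $K$.

By \eqref{eq:sandwich}, a suitable choice of $g_0$ and $q_0$ makes $g-1$ and $q$ into any two given operators which vanish on $K$. Let $g$ be the identity on $K$, the identification $P' \rightarrow P$ on $P'$, and zero on $P \oplus Q$. Let $q$ be multiplication by $\xi$ followed by the identification $P \rightarrow P'$ on $P$, and zero on the other three summands. Then $x = gq$ acts as $\xi$ on $P$ and as zero on the other summands; $x^* = qg$ does the same with $P'$ instead of $P$. In particular, $p$ is surjective. In the notation of \eqref{eq:kernels}, $L \subset P$ and $L' \subset P'$ are the kernels of $\pi^2$, and $W$ is the space \eqref{eq:ker-pi}. From $\zeta^* = p^2\eta$ and $\zeta = \eta(p^*)^2$, one sees that
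\begin{equation} \label{eq:zeta}
\zeta^* \text{ is surjective}, \qquad \ker(\zeta) = K \oplus L'.
\end{equation}

By \eqref{eq:sandwich} and \eqref{eq:zeta}, we can use $c,b_0,b_0^*$ to make $a,b,b^*$ into any three operators which are the identity on $K \oplus L'$. Choose a splitting $V = L \oplus V_1$ such that $V_1$ contains $K \oplus L' \oplus Q$, and let $a$ be the projection to $V_1$. The subspace $K \oplus L'$ has countably infinite codimension in both $V$ and $V_1$. We can therefore take $b$ to be an isomorphism $V \rightarrow V_1$ which is the identity on that subspace, and then set $b^* = b^{-1}a$. The outcome is that
\begin{equation} \label{eq:sigma-one}
aL = 0, \qquad \sigma = 1.
\end{equation}

Because $y$ is surjective, the choice of $d$ lets us prescribe $D$ arbitrarily. We arrange that $DK \subset L$, and that $pD: K \rightarrow W$ is an isomorphism. As for $C$, we know from \eqref{eq:yc} and \eqref{eq:sigma-one} that $CW \subset K$. Suppose that we add to $c$ an operator $\gamma$ with values in $K$. Since $\zeta^*K = 0$, this does not change $a$, hence preserves \eqref{eq:sigma-one}. Since $\kappa$ is the identity on $K$ by \eqref{eq:kappa}, it changes $C$ by $\gamma\zeta$. But $\zeta$ is injective on $W$, by \eqref{eq:zeta}. Hence, $C|W$ can be made into any linear map $W \rightarrow K$, and $Y|W$ into any endomorphism of $W$. We use this freedom to achieve that
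\begin{equation}
Y(\bm_0 + \xi\bm_1 + \cdots + \xi^n\bm_n) = \bm_0 + \alpha_1\bm_1 + \cdots + \alpha_n\bm_n
\end{equation}
for all $\bm_i \in M$. Then $Y|W$ is a projection onto $M$, and $Yx^i$ acts on $M$ as $\alpha_i$. Because $M$ is an $A$-module, all $\tau_j$ vanish on $W$. Together with \eqref{eq:sigma-one}, this shows that $rL = 0$.

It remains to choose $t$. Provisionally, set it to zero. Since $DK \subset L$ and $rL = 0$, Lemma \ref{th:evaluate} implies that $1-h$ vanishes on $K \oplus L'$. By \eqref{eq:sandwich} and \eqref{eq:zeta}, we have $1-h = \zeta^*X\zeta$ for some operator $X$. Now let $t$ act by $X$ instead. This affects only the last term in \eqref{eq:h}, and results in $h = 1$. Hence $\rho = 1 - \sigma h \sigma$ acts as zero. By construction, $\Phi(V) = M$. \qed

\section{The embedding\label{sec:embedding}}

This section turns the previous statements about modules into an embedding of algebras. After making that compatible with the involution, and reducing the number of generators, we arrive at Theorem \ref{th:main}.

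\subsection*{An idempotent}
By \eqref{eq:h1} and \eqref{eq:invertible}, $h_1\sigma^2$ is a right inverse of $y$ in $R$. Hence, $1 - h_1\sigma^2y$ acts on any $R$-module $V$ as a projection onto $K$. Consider the subspace
\begin{equation}
U = C\Phi(V) \subset K.
\end{equation}
Since $pDC = Y$ is the identity on $\Phi(V)$, the maps $C: \Phi(V) \rightarrow U$ and $pD: U \rightarrow \Phi(V)$ are mutually inverse. Using Lemma \ref{th:relations}, it follows that
\begin{equation}
e_0 = C\,Y\,pD\,(1-h_1\sigma^2y) \in R
\end{equation}
maps $V$ to $U$, and is the identity on $U$. By applying this to the free module $V = R$, one gets $e_0^2 = e_0$ and $ye_0 = 0$. The involution turns the second equation into $e_0^*(1-y) = 0$, and therefore
\begin{equation} \label{eq:isotropic}
e_0^*e_0 = e_0^*\,y\,e_0 = 0.
\end{equation}
To have orthogonality in both orders, replace $e_0$ by
\begin{equation}
e = e_0(1 - \textstyle\frac12 e_0^*).
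\end{equation}
We have $e_0e = e$, and \eqref{eq:isotropic} gives $ee_0 = e_0$. Thus $e$ is again idempotent, and acts on each module as a projection onto $U$. Moreover,
\begin{equation} \label{eq:orthogonal}
\begin{aligned}
& e^*e = \textstyle (1-\frac12 e_0)\,e_0^*e_0\,(1-\frac12 e_0^*) = 0, \\
& ee^* = \textstyle e_0\,(1 - \frac12 e_0^* - \frac12 e_0)\,e_0^* = 0.
\end{aligned}
\end{equation}

\subsection*{The homomorphisms}
For a polynomial $f \in \K\langle \alpha_1,\dots,\alpha_n \rangle$, define
\begin{equation} \label{eq:iota}
\iota(f) = C\, f(Yx,\dots,Yx^n)\, pD\, e \in R.
\end{equation}
On an $R$-module $V$, this element acts by first projecting to $U$, and then applying $f$ with respect to the $A$-module structure of $U \iso \Phi(V)$. Taking $V = R$ shows that \eqref{eq:iota} induces an algebra homomorphism $\iota: A \rightarrow eRe$. Now set
\begin{equation} \label{eq:j}
j(f) = \iota(f) + \iota(f)^* \in H(R).
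\end{equation}
As a consequence of \eqref{eq:orthogonal},
\begin{equation} \label{eq:j-product}
j(f)j(f') = \iota(ff') + \iota(f'f)^*, \qquad e\,j(f) = \iota(f).
\end{equation}
The first formula implies that $j: A^{(+)} \rightarrow H(R)$ is a homomorphism of Jordan algebras. To see that it is injective, apply Lemma \ref{th:realize} to the direct sum of countably infinitely many copies of $A$. On the resulting module, $\iota(f)$ acts nontrivially whenever $f \neq 0$. In view of the second formula in \eqref{eq:j-product}, we have shown:
\begin{equation} \label{eq:faithful}
\parbox{32em}{There is an $R$-module $V$ of countably infinite dimension, on which $j(f)$ acts nontrivially for each nonzero $f \in A$.}
\end{equation}

\subsection*{Passing to two generators}
The words $z_i = uv^iu \in \K\langle u,v \rangle$ are reversible, and their commutators change sign under reversal. Hence, the following formulae define a unital homomorphism $\Theta: F \rightarrow \K\langle u,v \rangle$ which is compatible with the involutions:
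\begin{equation} \label{eq:theta}
\begin{aligned}
& \Theta(y) = \textstyle\frac12 + [z_2,z_1], && \Theta(d) = 4 + z_5, && \Theta(q_0) = z_8, \\
& \Theta(b_0) = z_3 + [z_4,z_1], && \Theta(c) = z_6, && \Theta(t) = z_9. \\
& \Theta(b_0^*) = z_3 - [z_4,z_1], && \Theta(g_0) = z_7,
\end{aligned}
\end{equation}
Let $\chi: F \rightarrow \K$ be the homomorphism obtained by taking the constant term of $\Theta$. It sends each of $g,p,p^*,a,b,b^*$ to $1$, and $h_0,h_0^*,t$ to $0$. Therefore $\chi(\sigma) = 1$ and $\chi(h) = \chi(ydy^*) = 1$, which gives $\chi(\rho) = 0$. In other words,
\begin{equation}
\bar\rho = \Theta(\rho)
\end{equation}
is reversible and has no constant term. With notation as in Section \ref{sec:background}, $\Theta$ induces a homomorphism $R \rightarrow \bar{R}$. Since $ye = 0$ and $\chi(y) \neq 0$, we have $\chi(e) = 0$. As $\chi$ is invariant under the involution, it vanishes on the image of $j$. We thus get a Jordan homomorphism
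\begin{equation} \label{eq:final-map}
\Theta \circ j: A^{(+)} \longrightarrow H(\bar{R}_+) \iso J(\bar\rho),
\end{equation}
where the isomorphism is that of Lemma \ref{th:cohn}.

Take $V$ as in \eqref{eq:faithful}, and $Z_1$ as in Lemma \ref{th:commutator}. That Lemma provides $Z_2,Z_4 \in End(V)$ with $[Z_2,Z_1] = y - \frac12$ and $[Z_4,Z_1] = \frac12(b_0-b_0^*)$. Set $Z_3 = \frac12(b_0+b_0^*)$ and $(Z_5,\dots,Z_9) = (d-4,c,g_0,q_0,t)$, and let all further $Z_i$ be zero. Lemma \ref{th:two} then makes $V \oplus V'$ into a module over $\K\langle u,v \rangle$. After pullback by $\Theta$, this is the direct sum of our original $V$ and a module on which $F$ acts through $\chi$. Both are annihilated by $\rho$, so $V \oplus V'$ is an $\bar{R}$-module. By \eqref{eq:faithful}, $\Theta(j(f))$ acts nontrivially on it whenever $f \neq 0$. Hence \eqref{eq:final-map} is injective.

Note also that a finitely presented special Jordan algebra embeds into its universal associative envelope, which is given by the same generators and relations, hence is finitely presented. To summarize:

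\begin{theorem} \label{th:main}
Let $\K$ be a field of characteristic $\neq 2$. For any finitely presented associative $\K$-algebra $A$, there is a Jordan algebra $J(\bar\rho)$ with two generators and one defining relation, which contains $A^{(+)}$. In particular, every finitely presented special Jordan algebra embeds into a Jordan algebra with two generators and one defining relation. \qed
\end{theorem}

\section{Algorithmic consequences}

All the formulae above are explicit, which allows us to transfer algorithmic properties from $A$ to $J(\bar\rho)$. We first do this for the word problem, and then determine which algebras can occur as subalgebras.

\subsection*{The word problem}
Let $\K_0 \subset \K$ be the prime field. By the Markov--Post theorem (see \cite{post}),
\begin{equation} \label{eq:post}
\parbox{32em}{there is a finitely presented monoid $S$ such that no algorithm decides whether two given words represent the same element of $S$.}
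\end{equation}
Take $A = \K[S]$, with the presentation inherited from $S$. Each $f_j$ is then a difference of two words, so $\bar\rho$ has coefficients in $\K_0$. Given words $w,w'$ in the generators of $S$, the formulae \eqref{eq:iota}, \eqref{eq:j} and \eqref{eq:theta} yield a reversible polynomial over $\K_0$, without constant term, which represents $\Theta(j(w-w'))$. By \eqref{eq:cohn}, this is a Jordan polynomial over $\K_0$. An explicit Jordan expression for it can be found by linear algebra, as there are only finitely many Jordan monomials of any given degree. Since \eqref{eq:final-map} is injective, that expression vanishes in $J(\bar\rho)$ if and only if $w = w'$ in $S$. We conclude:

\begin{theorem} \label{th:word}
Over any field of characteristic $\neq 2$, there is a Jordan algebra with two generators and one defining relation whose word problem is unsolvable. More precisely, the relation has coefficients in the prime field, and no algorithm decides whether a given Jordan polynomial with coefficients in the prime field lies in the ideal which it generates. \qed
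\end{theorem}

The number of generators is minimal, since a Jordan algebra with one generator is a quotient of $u\K[u]$. On the other hand, any larger number is possible: if one adds generators which do not appear in the relation, the original algebra is a retract of the new one.

\begin{remark}
The same statement holds for unital Jordan algebras, where our presentation defines $\K \oplus J(\bar\rho)$. It also holds for alternative algebras. Namely, by Artin's theorem \cite[Chapter 2]{zsss}, an alternative algebra with two generators is associative. Hence, the alternative algebra with generators $u,v$ and relation $\bar\rho$ is $\bar{R}_+$, to which the previous argument applies.
\end{remark}

\subsection*{A universal example}
Suppose now that $\K$ is finitely generated over $\K_0$. Its elements can then be enumerated so that the field operations are computable. A finitely generated algebra is called {\em recursively presented} if it has a recursively enumerable set of defining relations. We will use Belyaev's theorem \cite{belyaev}:
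\begin{equation} \label{eq:belyaev}
\parbox{32em}{Over such a field, every finitely generated recursively presented associative algebra embeds into a finitely presented one.}
\end{equation}
Enumerate all finite presentations of non-unital associative algebras, using disjoint sets of variables from a list $z_1,z_2,\dots$. Let $B$ be the non-unital algebra given by the union of these presentations. Each finitely presented associative algebra is a retract of $B$, hence embeds into it. By substituting $z_i = uv^iu$ into the relations of $B$, we get a recursively presented algebra $B'$ with two generators, and a homomorphism $B \rightarrow B'$. This is injective. To see that, apply Lemma \ref{th:two} to the action of the $z_i$ on the faithful $B$-module $V = \K \oplus B$; because the relations have no constant terms, $V \oplus V'$ is a $B'$-module. By \eqref{eq:belyaev}, $B'$ embeds into a finitely presented algebra $A$. That algebra therefore contains all finitely presented ones, and by another application of \eqref{eq:belyaev}, all finitely generated recursively presented ones.

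Let $J$ be the result of applying Theorem \ref{th:main} to this $A$. If a finitely generated Jordan algebra is special and recursively presented, it embeds into its universal associative envelope, which is again finitely generated and recursively presented. Hence, it embeds into $A^{(+)}$, and into $J$. Conversely, any subalgebra of $J$ is special by Lemma \ref{th:cohn}. If it is finitely generated, the relations between its generators can be enumerated by listing the elements of the ideal generated by $\bar\rho$. This proves:

\begin{theorem} \label{th:universal}
Let $\K$ be a finitely generated field of characteristic $\neq 2$. There is a Jordan algebra $J$ over $\K$, with two generators and one defining relation, which has the following property: a finitely generated Jordan algebra embeds into $J$ if and only if it is special and recursively presented. \qed
\end{theorem}

\end{document}
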